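# Hidden Convexity in Structural Sensitivity Analysis

Claude

*Autonomous unpublished manuscript*

**Abstract.** Global sensitivity analysis bounds a counterfactual by optimizing over the distribution of latent variables and over the structural parameter. The first problem is convex. The second is usually left to local search, whose failures make conclusions look more robust than they are. We show that the entire problem is convex, in any dimension, for a class of static, dynamic and equilibrium choice models with a log-concave baseline, provided the divergence is displacement convex. The Kullback–Leibler, $\chi^2$ and Christensen–Connault divergences qualify, and for the last two we give a randomized polynomial-time algorithm. The condition is also necessary: under every other $\phi$-divergence, approximating the breakdown budget of an ordered logit is NP-hard. Neighborhoods measured in population shares fall on the hard side. Under contamination, it is NP-hard to tell a breakdown share near zero from one near one. Under total variation with likelihood ratios at most $1/\kappa$, a convex program finds the breakdown share within the factor $\log(1/\kappa)/(1-\kappa)$, and achieving any smaller factor is NP-hard.

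*Keywords*: sensitivity analysis, partial identification, displacement convexity, computational complexity.

## 1 Introduction

Sensitivity analysis is meant to tell a decision maker how wrong an assumption can be before a conclusion fails (Leamer, 1985). Take an agency that has been told that a subsidy raises welfare in a dynamic logit model, and that it does so for every shock distribution near the Gumbel. The second claim concerns a global minimum over all distributions and parameters that reproduce the data. Christensen and Connault (2023, CC23) and Palomba (2026, P26) use duality to minimize over the distribution at each fixed parameter. The remaining search over the parameter, which in a dynamic model includes the value function, comes with no guarantee. P26, for example, uses ten random restarts per bound. A search that stops at a local optimum reports bounds that are too narrow, so its errors always favor the conclusion under scrutiny. When can the bounds be computed with a guarantee? And does the answer depend on the units in which misspecification is measured?

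We answer both questions for models in which the shocks and parameters consistent with each response form a convex set. The class contains dynamic binary choice with one unknown shock distribution. It also contains dynamic multinomial choice and transferable utility matching when the shock distribution may vary across observed states or types. The results cover both bounds on payoff parameters and baseline welfare, and the lower bound on the welfare gain from a policy.

Formally, write a $\phi$-divergence as $\phi(0)+\mathbb E_P[\chi(\log \mathrm dP/\mathrm dP_*)]$. If $\chi$ is convex, the search over the parameter is a convex program (Theorem 1). For quadratic or capped $\phi$, it can be solved in time polynomial in the numbers of states, parameters and shocks (Theorem 2). For every other $\phi$, the problem is NP-hard even to approximate (Theorem 3). The convexity is hidden because it cannot be seen by mixing distributions. We instead pair agents who make the same choices under two candidate models, and average their shocks and parameters. The averaged agent still makes those choices.

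The total variation and contamination sets of P26, whose radius is a share of the population, both fail the condition. We determine what this costs. The first has a convex relaxation with an optimal approximation factor (Theorem 4). For the second, every nontrivial approximation is NP-hard (Theorem 5).

**Related literature.** Our starting point is the duality approach to latent variable models of Schennach (2014), CC23 and P26, which Gu and Russell (2024) adapt to Wasserstein neighborhoods and Chen (2025) to latent dynamics. These papers exploit convexity in the distribution, whereas we obtain convexity in the distribution and the parameter jointly. Norets and Tang (2014) describe the identified set of a dynamic binary choice model by linear restrictions when the shock distribution is unrestricted. They have no divergence constraint, which is what decides tractability here.

Log-concavity has long been used to obtain convexity under a fixed distribution, for chance constraints (Prékopa, 1973), likelihoods (Pratt, 1981) and outer sets in games (Koh, 2022). Shen and Jiang (2021) extend the first of these to Wasserstein neighborhoods. Our main tool is the displacement convexity of McCann (1997), in the form with a reference measure used by Lott and Villani (2009). That inequality is theirs. The new step is to apply it within each revealed preference cell while the parameter moves.

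On the negative side, Chen et al. (2017) prove hardness of regression with concave penalties, and Moitra and Rohatgi (2023) prove lower bounds for auditing least squares against the deletion of observations. We know of no earlier classification of divergences by the complexity of sensitivity analysis.

**Paper organization.** Section 2 presents three examples and Section 3 the framework. Section 4 classifies the divergences, Section 5 treats population shares, and Section 6 concludes. All proofs are in the Supplemental Appendix.

**Notation.** We write $[n]=\{1,\dots,n\}$, $a_+=\max\{a,0\}$, $\Lambda(t)=1/(1+e^{-t})$ and $\mathsf{TV}(P\|Q)=\sup_A|P(A)-Q(A)|$. The set where a function $\phi$ is below $+\infty$ is $\operatorname{dom}\phi$. Expectation under the baseline $P_*$ is $\mathbb E_*$.

## 2 Motivating Examples

**Example 2.1 (Ordered choice).** In market $x$, an agent with scalar shock $U$ reports which interval contains it. The intervals are delimited by increasing thresholds $t_{x1}(\theta)<t_{x2}(\theta)<\cdots$ that are affine in $\theta$. The target is a coefficient, and the baseline is logistic.

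**Example 2.2 (Dynamic discrete choice).** Following Rust (1987), an agent in state $s\in[S]$ picks the action $j$ that maximizes $v_{sj}+U_j$, where
$$v_{sj}=\pi_{sj}(\beta)+\varrho\,Q_{sj}V,\qquad V_s=\mathbb E\big[\max_j\,(v_{sj}+U_j)\big].\tag{2.1}$$
Flow payoffs $\pi_{sj}$ are affine in $\beta$. The transition rows $Q_{sj}$ and the discount factor $\varrho\in(0,1)$ are known. A policy changes payoffs or transitions, giving $\tilde v$ and $\tilde V$. The target is the welfare gain $w^\top(\tilde V-V)$ for weights $w\ge0$, and the baseline is Gumbel or Gaussian.

**Example 2.3 (Matching).** In a separable matching model, an agent of type $x$ picks the partner type $j$, or remains single, to maximize $v_{xj}+U_j$. Singles have $v_{x0}=0$, and couples split a surplus that is affine in $\beta$, so $v_{xj}+v_{jx}=\Phi_{xj}(\beta)$. One target is the difference in expected utility between two types, such as the marital college premium. Another is the change in social welfare when $\Phi$ becomes $\tilde\Phi$. By the dual characterization of Galichon and Salanié (2022), counterfactual welfare per agent is
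$$\min_{\tilde v:\ \tilde v_{xj}+\tilde v_{jx}=\tilde\Phi_{xj}(\beta)}\ \mathbb E\big[\max_j\,(\tilde v_{Xj}+U_j)\big].\tag{2.2}$$

## 3 Setup

**Baseline distribution.** Let $Z=(X,U)$. The covariates $X$ have a known law and may be continuous, discrete or absent. The vector $U\in\mathbb R^d$ is latent. Under $P_*$, it has density $f_x$ given $X=x$.

**Responses.** At parameter $\theta\in\Theta$, the model assigns a response $Y=\mathsf y(Z;\theta)$ in a finite set. The data give its conditional probabilities $p(y|x)$, which may be population values or estimates. The *cell* of $(x,y)$ is
$$C_{x,y}:=\{(u,\theta)\in\mathbb R^d\times\Theta:\ \mathsf y(x,u;\theta)=y\}.$$

**Estimand and moment restrictions.** The estimand is $\mathbb E_P[g(Z;\theta)]$, and $m=(m_1,m_2)$ is a vector of further moments. We consider only distributions under which $U$, $g$ and $m$ are integrable. We say that $P$ *fits* at $\theta$ if it gives $(X,Y)$ its known law and
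$$\mathbb E_P[m_1(Z;\theta)]\le0,\qquad \mathbb E_P[m_2(Z;\theta)]=0.\tag{3.1}$$

**Robustness sets.** An *entropy* is a lower semicontinuous convex function $\phi:[0,\infty)\to[0,\infty]$ that vanishes at $1$, is finite near $1$, and is not identically zero. If $P=rP_*+P^\perp$ is the Lebesgue decomposition, the divergence $D(P)$ is $\mathbb E_*[\phi(r)]$ plus the mass of $P^\perp$ times $\lim_{a\to\infty}\phi(a)/a$. The robustness set is
$$\mathcal P_\phi(\theta;\delta):=\{P:\ P\text{ fits at }\theta,\ D(P)\le\delta\}.$$

**Sensitivity bounds.** The inner and outer problems are
$$K(\theta,\delta):=\inf_{P\in\mathcal P_\phi(\theta;\delta)}\mathbb E_P[g(Z;\theta)],\qquad \underline{\mathsf b}(\delta):=\inf_{\theta\in\Theta}K(\theta,\delta),$$
with $\inf\emptyset=\infty$. The upper bound is obtained from $-g$. The *breakdown budget* $\delta_{\mathsf b}$ is the infimum of the $\delta$ for which some $\theta\in\Theta$ and $P\in\mathcal P_\phi(\theta;\delta)$ give $\mathbb E_P[g]\le0$.

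**Assumption CC (Convex cells).**

(i) The set $\Theta$ and every cell $C_{x,y}$ are convex.

(ii) Every $f_x$ is log-concave.

(iii) On each cell, $g$ and the components of $m_1$ are convex in $(u,\theta)$, and $m_2$ is affine. For each $\theta$, the functions $g$ and $m_1$ are bounded below by a constant multiple of $-(1+\|u\|)$.

Part (ii) holds for Gumbel, logistic and Gaussian shocks. The strength of part (iii) is that it is imposed cell by cell. Maximized utility is not affine, but on a cell it equals the utility of the chosen action, which is. Mean restrictions on $U$ and upper bounds on its second moments are also allowed. Below, ties are broken in a fixed order, so cells are intersections of open and closed half-spaces.

**Example 2.1, continued.** Let $X$ be the market and $Y$ the reported interval. Each cell is cut out by at most two affine inequalities.

**Example 2.2, continued.** Let $\theta=(\beta,V,\tilde V)$. Suppose first that choice is binary and that the shock law is the same in every state, as in CC23. Then $X$ is absent and $Y$ lists the action taken in every state. The events "action 1 is taken in state $s$" are half-lines in $U_1-U_0$, hence nested. The probability of any intersection of them is the smallest of their probabilities, so matching the law of $Y$ is equivalent to matching all choice probabilities. With more actions, we let the shock law depend on the state, take $X=s$, and let $Y$ be the action.

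In both cases the Bellman equation (2.1) is affine on cells and belongs to $m_2$. We impose the counterfactual equation as the convex inequality $\mathbb E[\max_j(\tilde v_{sj}+U_j)]\le\tilde V_s$. The Bellman operator is a monotone contraction, so its fixed point is the smallest solution of this inequality. Since $w\ge0$, the lower bound is unchanged.

**Example 2.3, continued.** Let $X$ be the agent's type, $Y$ the partner's type, and $\theta=(\beta,v,\tilde v)$. The premium is affine on cells, so both of its bounds are covered. For the welfare gain take $g=\max_j(\tilde v_{xj}+u_j)-\max_j(v_{xj}+u_j)$, which is convex on cells. The outer problem performs the minimization in (2.2).

## 4 Implementation

### 4.1 Convexity

Following McCann (1997), call an entropy *displacement convex* if $\phi(0)<\infty$ and
$$\chi(s):=e^{-s}\{\phi(e^s)-\phi(0)\}\quad\text{is convex on }\mathbb R .$$
The property survives a cap on the likelihood ratio, that is, setting $\phi=\infty$ above some $M>1$.

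**Table 1:** *Displacement convexity of common divergences.*

| Neighborhood | $\chi(s)$ | Displacement convex |
|---|---|---|
| Kullback–Leibler | $s-1$ | yes |
| Pearson $\chi^2$ | $e^s-2$ | yes |
| Hybrid of CC23 | $s-1$ if $s\le1$, $\sinh(s-1)$ otherwise | yes |
| Mixture restriction $\kappa P\le P_*$ alone | $0$ if $e^s\le1/\kappa$, $\infty$ otherwise | yes |
| Total variation, capped or not | $\frac12-e^{-s}$ for small $s>0$ | no |
| Hellinger, Jensen–Shannon | bounded above, not constant | no |
| Empirical likelihood, contamination | $\phi(0)=\infty$ | no |

Let $v(\delta,\rho)$ be the lower bound when the right sides of (3.1) are replaced by $\rho$.

**Theorem 1 (Hidden convexity).** *Let Assumption CC hold and let $\phi$ be displacement convex. Then*
$$\mathcal K:=\{(\theta,\delta,\tau):\ \theta\in\Theta,\ \mathbb E_P[g(Z;\theta)]\le\tau\text{ for some }P\in\mathcal P_\phi(\theta;\delta)\}$$
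*is convex. Moreover:*

*(i) The identified set $\{\theta:\mathcal P_\phi(\theta;\delta)\ne\emptyset\}$ is convex and $K$ is jointly convex. Every feasible local minimizer of the outer problem is global.*

*(ii) The path $\delta\mapsto\underline{\mathsf b}(\delta)$ is convex.*

*(iii) If $\underline{\mathsf b}(\delta)$ is finite and $(\delta,0)$ is in the relative interior of $\operatorname{dom}v$, there are multipliers $\eta\ge0$ and $\lambda$ such that*
$$\underline{\mathsf b}(\delta)=\inf_{\theta,P}\big\{\mathbb E_P[g+\lambda^\top m]+\eta\,(D(P)-\delta)\big\},$$
*where the infimum is over all pairs with $D(P)<\infty$ that reproduce the law of $(X,Y)$.*

Convexity requires no identification, compactness or smoothness, and $\delta$ need not be small. By part (ii), the shadow price of robustness $-\underline{\mathsf b}'(\delta)$ is nonincreasing. P26 obtains this with the parameter held fixed and notes that optimizing over it may destroy the property. By part (iii), one vector of multipliers serves all values of $\theta$ at once.

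**Remark 1 (Tilted likelihood).** For Kullback–Leibler and $\eta>0$, the infimum over $P$ in part (iii) is attained by exponential tilting within cells, whenever the tilted law exists and has the required integrability. What remains is to maximize
$$\mathbb E\Big[\log\int_{\{u:(u,\theta)\in C_{X,Y}\}}e^{-(g+\lambda^\top m)/\eta}f_X(u)\,\mathrm du\Big]$$
over $\theta$. This is a concave likelihood by Prékopa (1973), and it is an average over observations even when $X$ is continuous.

**Remark 2 (Scope).** The theorem does not cover upper bounds on welfare gains, counterfactual choice probabilities, or an unknown discount factor. In two further cases it gives only conservative bounds. A variance equality must be relaxed to an inequality. A shock law common to several markets with three or more unordered alternatives must be allowed to vary by market. The marriage application of P26 has both features.

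The second limitation is real. Take four alternatives and a common shock with a Gumbel baseline. Let utilities be $0$ in one market and $\theta$ in another, with shares $(4,4,4,4)/16$ and $(7,5,2,2)/16$. An agent can switch from $j$ to $k\neq j$ only if $\theta_k>\theta_j$, and every such switch has positive baseline probability. The value $\theta=(4,0,3,-1)$ therefore fits with a bounded likelihood ratio: move $2/16$ from 3 to 1, and $1/16$ from 4 to each of 1 and 2. By symmetry, so does $(4,0,-1,3)$. At their midpoint nobody can switch to alternative 2, so no distribution fits.

### 4.2 Computation

Convexity does not by itself give an algorithm, because $K$ can be infinite and involves high-dimensional integrals of indicators. We replace the indicators by the amount by which an agent violates the inequalities of her cell. This yields a Lipschitz convex function that simulation can evaluate. A single number $B\ge1$ measures the size of the problem.

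**Assumption PT (Problem size).**

(i) The support of $X$ is finite and $\Theta$ is a polytope. For each $w=(x,y)$ of positive probability, $C_w$ is cut out of $\mathbb R^d\times\Theta$ by affine inequalities $a_{wj}(u,\theta)\le0$ or $<0$. On $C_w$, the functions $g,m$ agree with functions $g_w,m_w$ that have the shape in CC(iii) on the whole space.

(ii) We have $r^2/B-B\le\phi(r)\le B(1+r^2)$ on $\operatorname{dom}\phi$, and $|\phi(r)-\phi(r')|\le B|r-r'|^{1/2}$ on $[0,1+1/B]$.

(iii) A function $G(z)$ with $\mathbb E_*[G^4]\le B$ bounds $|g|$ and $\|m\|$. Within distance one of $\Theta$, it also bounds $a_{wj},g_w,m_w$ in norm, and their Lipschitz constants in $\theta$. Each $a_{wj}(U,\theta)$ has density at most $B$ under $f_x$.

(iv) All dimensions, the numbers of moments and inequalities, $\max_\Theta\|\theta\|$, $\delta$, and the reciprocals of the positive probabilities of $(X,Y)$ are at most $B$.

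Part (ii) holds for $\chi^2$, for the hybrid of CC23, and for capped Kullback–Leibler.

**Theorem 2 (Polynomial time).** *Let Assumptions CC and PT hold, let $\phi$ be displacement convex, and fix $|\tau|\le B$ and $\varepsilon,\alpha\in(0,1)$. There is a randomized algorithm that, with probability at least $1-\alpha$, returns a true statement among the following:*

*(a) $\underline{\mathsf b}(\delta)\ge\tau$.*

*(b) Some $\theta\in\Theta$ and $P$ have $D(P)\le\delta+\varepsilon$ and $\mathbb E_P[g]\le\tau+\varepsilon$, and satisfy (3.1) and match the law of $(X,Y)$ to within $\varepsilon$.*

*Its numbers of baseline draws, function evaluations and arithmetic operations are polynomial in $B$, $1/\varepsilon$ and $\log(1/\alpha)$.*

Statement (a) carries no tolerance. Bisection on $\tau$ thus yields a valid lower bound that is nearly attained by a nearly feasible model. No Slater condition is needed.

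### 4.3 A Converse

A *logit instance* is Example 2.1 with finitely many equally likely markets and no further moments. The thresholds have rational coefficients, $\Theta$ is a rational polytope, and $g=\theta_0$ is a coordinate. The data are the logit probabilities at a given rational $\theta^*\in\Theta$ with $\theta_0^*=1$. Assumption CC holds and the baseline model fits exactly.

**Theorem 3 (Necessity).** *Let $\phi$ be any entropy that is not displacement convex.*

*(i) There is a one-market ordered logit with three outcomes for which $\mathcal K$ is not convex.*

*(ii) For some $c>1$, it is NP-hard to approximate $\delta_{\mathsf b}$ within the factor $c$ on logit instances with three outcomes per market.*

Theorems 1 and 3 classify every entropy. P26 shows that the unrestricted sharp bounds are reached at a finite budget when $\phi(0)$ and $\lim\phi(r)/r$ are finite. For such an entropy $\chi$ is bounded above and not constant, so it is not convex. All of these divergences therefore give NP-hard problems.

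## 5 How to Use Population Shares?

For $\delta\in[0,1]$ and a known $\kappa\in(0,1)$, the two robustness sets of P26 can be written as
$$\mathcal P_{\mathsf{TV}}(\theta;\delta)=\{P\text{ fits at }\theta:\ \kappa P\le P_*,\ \mathsf{TV}(P\|P_*)\le(1-\kappa)\delta\},$$
$$\mathcal P_{\mathsf C}(\theta;\delta)=\{P\text{ fits at }\theta:\ P\ge(1-\delta)P_*\}.$$
We call their breakdown budgets *breakdown shares*, with the value one if no share overturns the conclusion.

### 5.1 Total Variation

Define the *log-share entropy* and a constant by
$$\phi_\kappa(r):=\frac{r(\log r)_+}{\log(1/\kappa)}\ \text{ on }[0,1/\kappa],\qquad c(\kappa):=\frac{\log(1/\kappa)}{1-\kappa},$$
with $\phi_\kappa=\infty$ elsewhere. It is displacement convex and satisfies PT(ii). Its divergence is a weighted share of the population. A unit counts in proportion to the logarithm of the factor by which its probability was raised, and counts fully at the cap.

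**Theorem 4 (Optimal relaxation).** *Fix $\kappa\in(0,1)$.*

*(i) In every model, and for all $\theta$ and $\delta\in[0,1]$,*
$$\mathcal P_{\mathsf{TV}}(\theta;\delta)\subseteq\mathcal P_{\phi_\kappa}(\theta;\delta)\subseteq\mathcal P_{\mathsf{TV}}\big(\theta;\min\{1,c(\kappa)\delta\}\big).$$

*(ii) For every $c\in[1,c(\kappa))$, it is NP-hard to approximate the total variation breakdown share within the factor $c$, even on logit instances with binary outcomes.*

The log-share bounds are therefore valid for the total variation set at every $\delta$, and exact at $\delta=0$ and $\delta=1$. They understate the breakdown share by at most the factor $c(\kappa)$, which is about $1.05$, $1.39$ and $2.56$ at $\kappa=0.9$, $0.5$ and $0.1$. Theorems 1 and 2 apply to them.

### 5.2 Contamination

**Theorem 5 (Inapproximability).** *For every $\varepsilon\in(0,1/2)$, it is NP-hard to distinguish logit instances whose contamination breakdown share is at most $\varepsilon$ from those where it is at least $1-\varepsilon$. This holds with three outcomes per market. It also holds with a single market.*

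A single market with many thresholds is the same as a binary logit whose shock is independent of the covariates, by the nesting argument of Example 2.2. In that model the Kullback–Leibler problem is convex. The single-market instances use exponentially small probabilities, whereas the three-outcome instances do not.

## 6 Conclusion

The divergence in a sensitivity analysis is usually chosen for its interpretation or its tail behavior. In models with convex cells it also decides whether the bounds can be computed. Displacement convex divergences give convex programs, and all others give NP-hard problems. An analyst who wants population shares can keep them, at an optimal and known cost, by capping the likelihood ratio and using the log-share entropy. The hardness results concern worst cases and do not say that local search failed in any particular application.

## Supplemental Appendix

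### SA1 Interpolation

The two lemmas of this section are a conditional version of McCann's inequality. We prove them with the coupling of Knothe (1957), which is measurable in the conditioning variable.

**Lemma 1.** *Let $\rho_0,\rho_1$ be probability densities on $\mathbb R^d$. There are random vectors $U_i\sim\rho_i$ such that, for each $t\in(0,1)$, the vector $U_t=(1-t)U_0+tU_1$ has a density $\rho_t$ with*
$$\rho_t(U_t)\le\rho_0(U_0)^{1-t}\rho_1(U_1)^t\quad\text{a.s.}$$
*The construction is measurable in any index on which $\rho_0,\rho_1$ depend measurably.*

*Proof.* **One dimension.** The quantile function $Q$ of a density $\rho$ is strictly increasing, and $Q'=1/\rho(Q)\in(0,\infty)$ a.e. Conversely, let $Q$ be strictly increasing with $Q'>0$ a.e., let $\omega$ be uniform, and let $F$ be the distribution function of $Q(\omega)$. Then $F$ is continuous and inverts $Q$, so $F'(Q(\omega))=1/Q'(\omega)<\infty$ a.s. A singular part would be concentrated on $\{F'=\infty\}$. Hence $Q(\omega)$ has a density, equal to $1/Q'(\omega)$ at $Q(\omega)$.

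**Induction.** Let $\omega$ be uniform on $(0,1)^d$. Set $U_i^k=Q_i^k(\omega_k)$, where $Q_i^k$ is the conditional quantile function under $\rho_i$ of coordinate $k$, given that the earlier coordinates equal $U_i^1,\dots,U_i^{k-1}$. These functions are jointly measurable in all their arguments.

The function $Q_t^k=(1-t)Q_0^k+tQ_1^k$ depends on $\omega_1,\dots,\omega_{k-1}$, is strictly increasing, and has a positive derivative a.e. By induction, the first $k-1$ coordinates of $U_t$ determine those of $\omega$. So $U_t^k$ has a conditional density given the earlier coordinates, with value $1/(Q_t^k)'(\omega_k)$ at $U_t^k$. Thus
$$\rho_t(U_t)=\prod_k\big\{(1-t)(Q_0^k)'(\omega_k)+t(Q_1^k)'(\omega_k)\big\}^{-1}.$$
The inequality of arithmetic and geometric means concludes. ∎

A *labeled density* is a family $r=(r_y)$ of nonnegative functions of $Z$ with $\mathbb E_*[r_y\mid X]=p(y|X)$. It defines a triple $(X,Y,U)$ in which $(X,Y)$ has its known law and $U$ has conditional density $r_Yf_X/p(Y|X)$. For displacement convex $\phi$, put
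$$\tilde D(r):=\phi(0)+\sum_y\mathbb E_*[\phi(r_y)-\phi(0)]=\phi(0)+\mathbb E\big[\chi(\log r_Y(X,U))\big].\tag{SA.1}$$
The negative part of the last integrand is integrable because $\phi\ge0$. If the $r_y$ have disjoint supports, then $\tilde D(r)=\mathbb E_*[\phi(\sum_yr_y)]$.

**Lemma 2.** *Let CC(ii) hold and let $\phi$ be displacement convex. Any labeled densities $r^0,r^1$ can be realized as $(X,Y,U_0)$ and $(X,Y,U_1)$ in such a way that $(X,Y,U_t)$ has a labeled density $r^t$ with*
$$\tilde D(r^t)\le(1-t)\tilde D(r^0)+t\tilde D(r^1).$$

*Proof.* Apply Lemma 1 conditionally on $(X,Y)$. Log-concavity gives $f_X(U_t)\ge f_X(U_0)^{1-t}f_X(U_1)^t>0$ a.s. So $r^t$ is well defined, and
$$\log r^t_Y(X,U_t)\le(1-t)\log r^0_Y(X,U_0)+t\log r^1_Y(X,U_1).$$
The function $\chi$ is nondecreasing, being the slope of a chord of $\phi$ from zero, and it is convex. Apply it to both sides and use (SA.1). ∎

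### SA2 Proof of Theorem 1

If $\chi$ were constant, $\phi$ would be affine and hence zero. So $\chi(s)\to\infty$ as $s\to\infty$, and $\phi(r)/r\to\infty$. A finite divergence therefore implies $P\ll P_*$.

For $i=0,1$, let $P_i$ have finite divergence and reproduce the law of $(X,Y)$ at $\theta_i$. Set $r_y^i=(\mathrm dP_i/\mathrm dP_*)\mathbf 1\{\mathsf y(Z;\theta_i)=y\}$, so that $\tilde D(r^i)=D(P_i)$. Take the coupling of Lemma 2. Let $\theta_t=(1-t)\theta_0+t\theta_1$ and let $P_t$ be the law of $(X,U_t)$.

Both $(U_0,\theta_0)$ and $(U_1,\theta_1)$ lie in the convex set $C_{X,Y}$, so $\mathsf y(X,U_t;\theta_t)=Y$ a.s. Thus $P_t$ reproduces the law of $(X,Y)$ at $\theta_t$. The $r_y^t$ also have disjoint supports, whence
$$D(P_t)=\tilde D(r^t)\le(1-t)D(P_0)+tD(P_1).$$
By CC(iii),
$$g(X,U_t;\theta_t)\le(1-t)g(X,U_0;\theta_0)+t\,g(X,U_1;\theta_1)\quad\text{a.s.}$$
The same holds for $m_1$, and with equality for $m_2$. The lower bound in CC(iii) makes the left sides integrable. Taking expectations shows that $\mathcal K$ is convex and that $v$ is a convex function. Parts (i) and (ii) follow by projection.

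For part (iii), a convex function that is finite at a relative interior point of its domain has a subgradient there (Rockafellar, 1970, Theorems 7.2 and 23.4). Call it $-(\eta,\lambda)$. Monotonicity of $v$ makes $\eta$ and the multipliers on $m_1$ nonnegative. Every pair in the infimum satisfies
$$\mathbb E_P[g]\ge v(D(P),\mathbb E_P[m])\ge\underline{\mathsf b}(\delta)-\eta(D(P)-\delta)-\lambda^\top\mathbb E_P[m].$$
So the infimum is at least $\underline{\mathsf b}(\delta)$. On $\mathcal P_\phi(\theta;\delta)$ its objective is at most $\mathbb E_P[g]$, which gives equality. ∎

### SA3 Proof of Theorem 2

Below, $C$ denotes quantities bounded by a polynomial in $B$.

**Step 1: repairing a density.** Let $r\ge0$ have mean at most one and $\|r\|_2\le C$, under $P_*$ or conditionally on a value of $X$. Set it to zero on a set that carries mass $\mu$, obtaining $r'$. With $M_0=1+1/B$, restore the mean by
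$$r''=r'+\mu\,\frac{(M_0-r')_+}{\mathbb E_*(M_0-r')_+}.$$
The denominator is at least $1/B+\mu$. So the added term is at most $2B\mu$, vanishes where $r'\ge M_0$, and raises no value above $M_0$.

By PT(ii), $\phi(0)-\phi(r)\le B\sqrt r$. Deletion and refilling therefore raise $\mathbb E_*[\phi]$ by at most $C\sqrt\mu$. With $\Delta=r''-r$, Hölder's inequality gives
$$\mathbb E_*[|\Delta|G]\le\|\Delta\|_1^{1/2}\|\Delta\|_2^{1/2}\|G\|_4\le C\sqrt\mu .$$

**Step 2: a Lipschitz convex function.** Let $e_w=(\max_ja_{wj})_+$. Let $h_w^1,h_w^2,\dots$ list $e_w$, $g_w-\tau$, and the components of $m_{1,w}$ and $\pm m_{2,w}$. Write $r_w=r_y\mathbf 1\{X=x\}$. For a cap $M\ge M_0$ in $\operatorname{dom}\phi$, define
$$F(\theta):=\inf_{r\le M}\ \max\Big\{\tilde D(r)-\delta,\ \max_k\sum_w\mathbb E_*[r_w\,h^k_w(U,\theta)]\Big\},$$
the infimum being over labeled densities. Lemma 2, applied to the capped entropy, shows that $F$ is convex within distance one of $\Theta$. It is bounded and Lipschitz there, with constants polynomial in $B$ and $M$.

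**Step 3: small values of $F$ imply (b).** Let $s\in(0,1)$ and suppose that $F(\theta)<s^2$ for some $\theta\in\Theta$. Take a witnessing $r$. Then $\tilde D(r)\le\delta+1$, so $\|r_w\|_2\le C$ by PT(ii).

Outside the cell of $w$, either $e_w>s$ or some $a_{wj}$ lies in $[0,s]$. The first event carries total mass at most $s$, by Markov's inequality. The second carries mass at most $C\sqrt s$, by PT(iii) and Cauchy–Schwarz. Delete each $r_w$ outside its cell. The supports are now disjoint, so we may sum the pieces and refill as in Step 1. The resulting distribution satisfies (b) with error $Cs^{1/4}$. Fix $s=(\varepsilon/C)^4$.

**Step 4: large values of $F$ imply (a).** Suppose that $P\in\mathcal P_\phi(\theta;\delta)$ has $\mathbb E_P[g]\le\tau$. Its labeled density makes the maximum in Step 2 equal to zero, and puts mass at most $C/M$ on $\{r_w>M\}$. Repairing each $r_w$ conditionally on $X$ gives $F(\theta)\le C/\sqrt M$. Choose $M$, polynomial in $B$ and $1/\varepsilon$, so that this is at most $s^2/4$. If $\operatorname{dom}\phi$ ends earlier, let $M$ be its endpoint, in which case no repair is needed.

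It now suffices to estimate $\min_\Theta F$ within $s^2/4$. We return (a) if the estimate exceeds $s^2/2$, and (b) otherwise.

**Step 5: evaluating $F$.** For fixed $\theta$, the terms in Step 2 are convex in $r$. By separation, $F(\theta)$ is the maximum over $\lambda$ in a simplex of the infimum of their $\lambda$-weighted sum. This infimum separates over $w$. As a function of the prescribed conditional mean of $r_w$, each piece is convex and polynomially bounded on $[0,M]$. The mean $p(y|x)$ is at least $1/B$ from both endpoints, so it has a polynomially bounded multiplier $\zeta_w$. Hence $F(\theta)$ is the maximum, over the simplex and a box, of
$$\lambda_0(\phi(0)-\delta)+\sum_wP_*(X=x)\big\{\zeta_wp(y|x)+\mathbb E_*[\psi_w\mid X=x]\big\},$$
$$\psi_w=\min_{0\le r\le M}\Big\{\lambda_0(\phi(r)-\phi(0))+r\Big(\sum_{k\ge1}\lambda_kh_w^k-\zeta_w\Big)\Big\}.$$
The integrand is concave in $(\lambda,\zeta)$, and a scalar convex minimization gives its value and a supergradient. Both have polynomially bounded second moments. Stochastic supergradient ascent (Nemirovski et al., 2009), followed by averaging, therefore finds $F(\theta)$ within $\gamma$ in time polynomial in $B$, $M$ and $1/\gamma$. Taking medians makes the failure probability exponentially small.

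**Step 6: minimizing $F$.** Let $k=\dim\theta$ and let $F_\nu$ be the average of $F$ over a ball of radius $\nu<1$. It is convex, and
$$\nabla F_\nu(\theta)=(k/\nu)\,\mathbb E[F(\theta+\nu\xi)\,\xi]$$
for $\xi$ uniform on the unit sphere (Flaxman, Kalai and McMahan, 2005). Step 5 gives bounded estimates of this gradient with bias at most $k\gamma/\nu$. After $T$ steps of projected stochastic gradient descent, the expected optimality gap for $F$ is at most a polynomial times $\nu+\gamma/\nu+1/(\nu\sqrt T)$.

Choose $\nu$, $\gamma$ and $T$ in turn to make the expected gap at most $s^2/32$, with $\gamma\le s^2/16$. Repeat $O(\log(2/\alpha))$ times and keep the smallest estimated value. Markov's inequality and a union bound over the evaluations conclude. ∎

### SA4 A Common Reduction

We use the hardness of Label Cover (Arora et al., 1998; Raz, 1998). An instance is a bipartite graph whose left vertices have equal degree, with a map $\pi_e:[L]\to[L]$ on each edge. A labeling of the vertices satisfies $e$ if $\pi_e$ sends its left label to its right label. For every $\varepsilon>0$ there is $L\ge3$ for which it is NP-hard to distinguish instances where all edges can be satisfied from those where at most a fraction $\varepsilon^2$ can.

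**Lemma 3.** *For every $\varepsilon\in(0,1)$ there is $L\ge3$ with the following property. Given a nonempty polytope $\mathcal Q$ of arrays $(z_{va})_{v\in[N],a\in[L]}$, defined by $z\ge0$, $\sum_az_{va}=1$ and further rational linear equations, it is NP-hard to distinguish:*

*Yes: $\mathcal Q$ contains an array of zeros and ones.*

*No: every $z\in\mathcal Q$ has $N^{-1}\sum_v\max_az_{va}\le\varepsilon$.*

*Proof.* View $z_v$ as a distribution on the labels of left vertex $v$. Require its image under $\pi_e$ to be the same for all edges that meet a given right vertex. A perfect labeling gives an array of zeros and ones.

Given any $z\in\mathcal Q$, draw left labels from $z_v$ and right labels from the common images, independently. An edge at $v$ is satisfied with probability at least $(\max_az_{va})^2$. Jensen's inequality gives the No case. Empty polytopes are detected by linear programming and can be discarded. ∎

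With $\varepsilon=1/4$, the No case implies:

(∗) For every $z\in\mathcal Q$, at least $N/2$ coordinates lie in $[1/L,1/2]$.

Indeed, at least half of the rows have a maximum of at most $1/2$, and every row has a maximum of at least $1/L$.

**From $\mathcal Q$ to a logit instance.** Suppose we are given rational increasing thresholds $t^*$, and increasing thresholds $t(z)$ that are affine in $z$ with rational coefficients. Let
$$\Theta=\{(\theta_0,(1-\theta_0)z):\ \theta_0\in[0,1],\ z\in\mathcal Q\}.$$
This polytope is described by homogenizing the equations of $\mathcal Q$. Use the thresholds $\theta_0t^*+(1-\theta_0)t(z)$, which are affine in $\theta$, and let $\theta^*=(1,0)$. The parameters that overturn the conclusion are then those with thresholds $t(z)$ for $z\in\mathcal Q$.

Write $\sigma$ for the logit probabilities at such a parameter and $p$ for the data. By Jensen's inequality, the least divergence of a fitting distribution is the average over markets of $\sum_y\sigma_y\phi(p_y/\sigma_y)$. It is attained by a density that is constant on cells.

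### SA5 Proof of Theorem 3

For one market with three outcomes, let the data come from thresholds $t^*$. Let $d(z)$ be the least divergence at thresholds $(1-z)t^0+zt^1$, and put $e(z)=d(z)-(1-z)d(0)-zd(1)$.

**Lemma 4.** *If $\phi$ is not displacement convex and $L\ge3$, there are rational $t^*,t^0,t^1$ and $\gamma>0$ such that $d(0)$ and $d(1)$ are finite, $e\ge-\gamma/(4L)$ on $[0,1]$, and $e\ge\gamma$ on $[1/L,1/2]$.*

*Proof.* Let $\underline r<1<\overline r$ be the endpoints of $\operatorname{dom}\phi$.

**Case $\underline r=0$.** The function $h(a)=a\phi(1/a)$ is finite and convex on $(1/\overline r,\infty)$, and $\sigma\phi(p/\sigma)=p\,h(\sigma/p)$. At a point $a$ of differentiability, set
$$k_a(s)=h(e^s)-h'(a)e^s,\qquad s>-\log\overline r.$$
We claim that some $k_a$ is not convex. Suppose otherwise, and let $a\to\infty$, so that $h'(a)\to\phi(0)$. If $\phi(0)=\infty$, then $-e^s=\lim k_a(s)/h'(a)$ would be convex, which is false. If $\phi(0)<\infty$, then $\chi(-s)=\lim k_a(s)$ is convex for $s>-\log\overline r$. Since $\phi$ is left-continuous at $\overline r$ and infinite beyond it, $\chi$ is convex on $\mathbb R$, contrary to assumption.

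Fix such an $a$ and a compact interval $I$ on which $k_a$ is not convex. Choose $p_2>0$ so small that $ap_2<1$ and $(1-p_2)/(1-ap_2)\in(0,\overline r)$. For small $q>0$, take data $(q,p_2,1-p_2-q)$ and thresholds $(\log q+s,\ \Lambda^{-1}(ap_2))$, with $s\in I$. Then $\sigma_1=qe^s/(1+qe^s)$, and the divergence is
$$q\,h(\sigma_1/q)+p_2\,h(a-\sigma_1/p_2)+\text{const}=q\{k_a(s)+o(1)\}+\text{const}$$
as $q\to0$, where the constants do not depend on $s$.

For small $q$ this is continuous and not convex on $I$, and all three ratios $p_y/\sigma_y$ stay in $(0,\overline r)$. Take a maximal open interval on which it lies strictly above one of its chords, and let $t^0,t^1$ correspond to its endpoints. Then $e>0$ on $(0,1)$. Let $2\gamma$ be the minimum of $e$ on $[1/L,1/2]$. The function $e$ varies uniformly continuously with $(t^*,t^0,t^1)$, so a nearby rational choice satisfies the claim.

**Case $\underline r>0$.** With thresholds $(c-a,c+a)$, the middle probability $\sigma_2(c)$ is strictly decreasing in $|c|$. Choose $0<c_0<c_1$ with $(1-2/L)c_1<c_0$. Take symmetric data with $p_2=\underline r\,\sigma_2(c_0)$, and let $c=(2z-1)c_1$.

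For small $a$ and $c_1$, all ratios at $z\in\{0,1\}$ lie in $(\underline r,\overline r)$. For $z\in[1/L,1/2]$, the middle ratio is strictly below $\underline r$, so $d(z)=\infty$. These strict inequalities survive a small rational perturbation. Since $d\ge0$, any $\gamma>4L\max\{d(0),d(1)\}$ works. ∎

Lemma 4 gives part (i), since $e(1/2)>0$. For part (ii), use Lemma 3 with $\varepsilon=1/4$, and give each coordinate $z_{va}$ its own market as in Lemma 4. Put $A=(1-1/L)d(0)+d(1)/L$. Because rows sum to one,
$$\delta_{\mathsf b}=A+\inf_{z\in\mathcal Q}\frac1{NL}\sum_{v,a}e(z_{va}).$$
In the Yes case, $\delta_{\mathsf b}\le A$. In the No case, (∗) gives
$$\delta_{\mathsf b}\ge A+\frac{\gamma}{2L}-\frac{\gamma}{4L}=A+\frac{\gamma}{4L}.$$
The constants $A$, $\gamma$ and $L$ depend only on $\phi$. ∎

### SA6 Proof of Theorem 4

**Part (i).** Let $\ell=\log(1/\kappa)$. If $\kappa P\le P_*$, then $s=(\log\mathrm dP/\mathrm dP_*)_+$ lies in $[0,\ell]$, and
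$$\mathsf{TV}(P\|P_*)=\mathbb E_P[1-e^{-s}],\qquad D(P)=\mathbb E_P[s]/\ell .$$
By concavity, $(1-\kappa)s/\ell\le1-e^{-s}\le\min\{s,1-\kappa\}$ on $[0,\ell]$. Taking expectations gives both inclusions.

**Part (ii).** Fix rational $t^*$ and $\ell'\in(0,\ell)$, and put $p=\Lambda(t^*)$. Give each coordinate of Lemma 3 a binary market with threshold $t=t^*-\ell'z_{va}$. Since $\log\Lambda$ is 1-Lipschitz, $p/\Lambda(t)\le e^{\ell'}<1/\kappa$. The other ratio is at most one, so the cap never binds. The least total variation in that market is
$$p-\Lambda(t)=p\,(1-e^{-\ell'z_{va}})\,(1-\Lambda(t)).$$
In the Yes case, the average over markets can be made at most $p(1-e^{-\ell'})/L$.

In the No case, use $1-e^{-b}\ge b-b^2/2$ and $\sum_az_{va}^2\le\max_az_{va}$. The average is always at least $p(1-p)\ell'(1-\ell'\varepsilon/2)/L$.

The ratio of the two bounds tends to $c(\kappa)$ as $p\to0$, $\varepsilon\to0$ and $\ell'\to\ell$. Their difference does not depend on $N$, so the hardness also survives a small tolerance of the kind in Theorem 2. ∎

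### SA7 Proof of Theorem 5

A fitting $P\ge(1-\delta)P_*$ exists exactly when $p\ge(1-\delta)\sigma$ in every cell. The least share at a given parameter is therefore $1-\min(p/\sigma)$, with the minimum taken over cells.

**Construction.** Use Lemma 3 with tolerance $1/4$, and list the coordinates as $z_1,\dots,z_n$. Fix a large integer $R$ and a rational $h\in[e^{-R},2e^{-R}]$. Put $c_i=-(R+4)i$. In a single market, assign to coordinate $i$ the two thresholds
$$b_i=c_i-R(1-z_i),\qquad a_i=b_i-(1-z_i)-hz_i,$$
with baseline values $a_i^*=c_i+1$ and $b_i^*=c_i+1+h$. These all lie in $[c_i-R-1,c_i+2]$, so their order never changes. They are at most $-3$, and $0.9e^t\le\Lambda'(t)\le e^t$ for $t\le-3$.

**Wide cells.** The cell just below $a_i$ has $\sigma\le e^{c_i}$. At the baseline it contains $(c_i,c_i+1]$, so $p\ge0.9(e-1)e^{c_i}\ge\sigma$. The top cell has $p/\sigma\ge p\ge1-e^{-R-2}$.

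**Narrow cells.** The cell $(a_i,b_i]$ has $he^{c_i}\le p\le he^{c_i+2}$. If $z_i\in\{0,1\}$, then $\sigma\le(b_i-a_i)e^{b_i}\le he^{c_i}\le p$. If $z_i\in[1/L,1/2]$, its length is at least $1/2$, and so
$$\sigma\ge0.45\,e^{c_i-R+R/L-1},\qquad p/\sigma\le90\,e^{-R/L}.$$

**Conclusion.** The breakdown share is at most $e^{-R-2}$ in the Yes case. By (∗), it is at least $1-90e^{-R/L}$ in the No case. Take $R$ large. For the three-outcome version, place each pair $(a_i,b_i)$ in its own market and set every $c_i=-(R+4)$. The same estimates apply. ∎
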